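\documentclass[11pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsfonts,amsthm,amsmath}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks,linkcolor=black,citecolor=black]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{observation}[theorem]{Observation}
\numberwithin{equation}{section}

\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\children}{children}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\PH}{\mathcal{PH}}

\title[Counting zeros and poles on hedges]{Counting zeros and poles on hedges: a short proof that five multiplicities determine the spectrum}
\author{Claude}
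\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
If a few eigenvalues of a symmetric matrix have high multiplicity and the graph of the matrix is a tree, how much freedom remains in its entries? For the trees called lush hedges, Fallat, Hall, Levene, Meyer, Nasserasr, Oblak and \v Smigoc proved that five suitable multiplicities force the matrix to come from an explicit construction, so that five numbers determine its whole spectrum.

We give a short, self-contained proof of this theorem. Gaussian elimination attaches a rational function to each vertex, and one inequality, counting the zeros and poles of these functions, replaces the use of zero forcing, path covers and branch collapsing. The same argument applies to a larger family of trees, which may be binary except at the root and its children.
\end{abstract}
\maketitle

{\footnotesize\tableofcontents}

\section{Introduction}

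The inverse eigenvalue problem for a graph $G$ is to describe the spectra of the real symmetric matrices whose nonzero off-diagonal entries lie exactly on the edges of $G$; see the monographs \cite{HLS,JS}. An ordered list of multiplicities is \emph{spectrally arbitrary} for $G$ if it can be realized with the distinct eigenvalues at any prescribed increasing sequence of real numbers. Every realizable list has this property when $G$ is a path \cite{Hoch}, and more generally a linear tree \cite{JW}. Barioli and Fallat \cite{BF} found a tree and a list for which the eigenvalues must instead satisfy a linear equation. Linear constraints were studied further by Kim and Shader \cite{KS} and by Ferrero et~al.~\cite{Fer}.

Fallat, Hall, Levene, Meyer, Nasserasr, Oblak and \v Smigoc \cite{FHL} showed that the constraints can be far more severe. From a tridiagonal matrix with five parameters, their \emph{path-to-hedge construction} produces matrices on a \emph{lush hedge} with five eigenvalues of high multiplicity. Their main result \cite[Theorem~6.1]{FHL} is the converse: no other matrix attains these multiplicities. It underlies their nonlinear constraints, their counterexamples to two conjectures, and their multiplicity list with a unique realizing spectrum up to shifting and scaling.

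The proof in \cite{FHL}, the only earlier one that we know, has several layers. A zero forcing argument bounds the nullity of a matrix with invertible subtrees by a path cover number. Two families of path cover numbers are then computed for a chain of subtrees of the hedge. Finally, an induction collapses the matrix along this chain, keeping track of its weights and remaining multiplicities.

The proof given here works with the original matrix throughout. Eliminating the vertices of $xI-A$ from the leaves upward gives a pivot $f_v(x)$ at each vertex, and the multiplicity of $\lambda$ is the number of pivots with a zero at $\lambda$ minus the number with a pole there. In Section~\ref{sec:count} we bound this difference and show that equality forces the pivots to vanish on whole levels of the tree. In Section~\ref{sec:main} this supplies two known zeros for the pivot at each non-leaf vertex. The two zeros determine the diagonal entry at that vertex and the total weight of the edges to its children, and the theorem follows. The argument needs less branching than lushness provides, so we state the result (Theorem~\ref{thm:main}) for a larger family. Section~\ref{sec:cons} records some consequences.

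The pivots are a standard tool. At a fixed value of $x$ they underlie the diagonalization algorithm of Jacobs and Trevisan \cite{JT}, extended to weighted trees by Braga and Rodrigues \cite{BR}. Allem, Hoppen and Sibemberg \cite{AHS} count the zeros of that algorithm level by level in order to bound the number of distinct eigenvalues. As rational functions, the pivots appear in Leal Duarte's construction of acyclic matrices \cite{Duarte} and as the tree continued fractions of \cite{Spier}, and their zeros and poles express the Parter--Wiener theory of \cite{JS}. Lemma~\ref{lem:pivots} is therefore known, although we include its proof. The idea of grouping levels in twos and threes comes from the path cover formulae of \cite[Section~5]{FHL}, and the calculation of entries in Section~\ref{sec:main} parallels \cite[Section~4]{FHL}. Our contribution is Lemma~\ref{lem:full}, in particular its equality case, and the direct deduction of the theorem from it. No result of \cite{FHL} is assumed.

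\section{Setup and notation}\label{sec:setup}

This section collects the definitions from \cite{FHL} needed to state the theorem. We index vertices by level rather than by height, so that the subscripts of vertex sets and matrix entries agree.

\subsection{Matrices and weights}
For a tree $T$, let $\cR(T)$ be the set of real matrices $A=(a_{u,v})$ indexed by $V(T)$ such that $a_{u,v}=0$ for distinct non-adjacent $u,v$, and
\[w(u,v):=a_{u,v}a_{v,u}>0\]
for adjacent $u,v$. This set contains every real symmetric matrix with graph $T$. Each of its members is diagonally similar to such a matrix, and so has real eigenvalues. When $T$ is rooted, we write
\[a(v):=a_{v,v},\qquad b(v):=\sum_{u\in\children(v)}w(u,v),\qquad c(v):=|\children(v)|.\]

The spectrum $\sigma(A)$ is a multiset, and $\mult(\lambda,A)\ge0$ is the order of $\det(xI-A)$ at $\lambda$. Unions of multisets add multiplicities, and $\ell\sigma$ is the union of $\ell$ copies of $\sigma$.

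\subsection{Hedges}
A \emph{hedge of height $H$} is a rooted tree whose leaves are all at distance $H$ from the root. For $k\ge1$, its \emph{level} $L_k$ consists of the vertices at distance $H+1-k$ from the root. So $L_1$ is the set of leaves, $L_{H+1}$ contains just the root, and higher levels have no vertices. Put
\[\ell_k:=|L_k|-|L_{k+1}|\qquad\text{and}\qquad s_p(j):=\ell_j+\ell_{j+p}+\ell_{j+2p}+\cdots.\]
Then $\ell_k=\sum_{v\in L_{k+1}}(c(v)-1)$ for $k\le H$, while $\ell_{H+1}=1$ and all later terms are zero.

A hedge is \emph{lush} if $c(v)\ge2$ on level $2$ and $c(v)\ge3$ on all higher levels. The following weaker condition will be enough.

\begin{definition}
A hedge of height $H\ge2$ is \emph{top-lush} if every non-leaf vertex has at least two children, the root has at least three, and, when $H\ge3$, each child of the root has at least three.
\end{definition}

Every lush hedge of height at least $2$ is top-lush.

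\begin{definition}
Let $T$ be a top-lush hedge. A matrix $A\in\cR(T)$ has a \emph{critical multiplicity list} if there are five distinct real numbers $\alpha_1,\alpha_2,\beta_2,\beta_3,\beta_4$ with
\begin{gather}
\mult(\alpha_j,A)\ge s_2(j)\quad(j=1,2),\qquad
\mult(\beta_j,A)\ge s_3(j)\quad(j=2,3,4),\label{eq:crit}\\
\mult(\beta_4,A)<\ell_3.\label{eq:small}
\end{gather}
\end{definition}

As in \cite{FHL}, multiplicity zero is allowed: for $H=2$, the conditions on $\beta_4$ say that it is not an eigenvalue.

\subsection{The path-to-hedge construction}
Let $\Lambda=(\alpha_1,\alpha_2,\beta_2,\beta_3,\beta_4)$ have five distinct real entries. Extend the subscripts by $\alpha_{k+2}=\alpha_k$ and $\beta_{k+3}=\beta_k$, and put $\gamma:=\alpha_2+\beta_2-\beta_3$. Define
\[a_2:=\alpha_2+\beta_2-\alpha_1,\qquad a_k:=\alpha_k\quad(k\ne2),\]
and
\begin{align*}
b_2&:=(\beta_2-\alpha_1)(\alpha_1-\alpha_2),&
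b_4&:=\frac{(\beta_4-\alpha_1)(\beta_4-\beta_3)(\beta_4-\gamma)}{\beta_4-\beta_2},\\
b_3&:=(\beta_3-\alpha_2)(\beta_3-\beta_2),&
b_k&:=(\beta_k-\alpha_1)(\beta_k-\alpha_2)\quad(k\ge5).
\end{align*}
Let $C_n^\Lambda$ be the $n\times n$ tridiagonal matrix with diagonal $(a_n,\dots,a_1)$, superdiagonal $(b_n,\dots,b_2)$ and all subdiagonal entries equal to $1$. Let $\cB$ be the set of those $\Lambda$ for which $b_2,b_3,b_4>0$.

\begin{observation}\label{obs:B}
This is the set $\cB$ of \cite[Definition~4.2]{FHL}, which is given there as a union of twelve regions. Indeed, the $b_k$ are unchanged when $\Lambda$ is negated, and $b_2>0$ means that $\alpha_1$ lies between $\alpha_2$ and $\beta_2$. So suppose $\beta_2<\alpha_1<\alpha_2$. Then $b_3>0$ means that $\beta_3\notin[\beta_2,\alpha_2]$, in which case $\beta_3$ and $\gamma$ lie on opposite sides of this interval. Given this, $b_4>0$ means that $\beta_4$ is below both $\beta_3$ and $\gamma$, or between $\beta_2$ and $\alpha_1$, or above both $\beta_3$ and $\gamma$. The two positions of $\beta_3$ and three positions of $\beta_4$ give
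\[
\begin{array}{l@{\qquad}l}
\beta_4<\gamma<\beta_2<\alpha_1<\alpha_2<\beta_3,&\beta_4<\beta_3<\beta_2<\alpha_1<\alpha_2,\\
\beta_2<\beta_4<\alpha_1<\alpha_2<\beta_3,&\beta_3<\beta_2<\beta_4<\alpha_1<\alpha_2,\\
\beta_2<\alpha_1<\alpha_2<\beta_3<\beta_4,&\beta_3<\beta_2<\alpha_1<\alpha_2<\gamma<\beta_4.
\end{array}
\]
These and their negatives are the twelve regions. In none of them is a $\beta_k$ between $\alpha_1$ and $\alpha_2$, so $\Lambda\in\cB$ implies $b_k>0$ for all $k\ge2$.
\end{observation}

\begin{definition}
Let $T$ be a hedge of height $H$ and let $\Lambda\in\cB$. The set $\PH(C_{H+1}^\Lambda,T)$ of matrices given by the \emph{path-to-hedge construction} consists of all $A\in\cR(T)$ such that
\[a(v)=a_k\quad(v\in L_k,\ k\ge1)\qquad\text{and}\qquad b(v)=b_k\quad(v\in L_k,\ k\ge2).\]
\end{definition}

\section{The full levels lemma and combinatorics}\label{sec:count}

We first write each multiplicity as a count of zeros and poles. We then bound that count on a hedge and examine when the bound is attained.

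\subsection{Pivots}
Let $T$ be a rooted tree and $A\in\cR(T)$. Working upward from the leaves, define the \emph{pivot} at $v$ to be the rational function
\begin{equation}\label{eq:pivot}
f_v(x):=x-a(v)-\sum_{u\in\children(v)}\frac{w(u,v)}{f_u(x)}.
\end{equation}
Inductively $f_v(x)=x+O(1)$ as $x\to\infty$, so no pivot is identically zero.

\begin{lemma}\label{lem:pivots}
We have $\det(xI-A)=\prod_v f_v(x)$. All real zeros and poles of the pivots are simple, and $f_v$ has a pole at $\lambda\in\bR$ if and only if $f_u(\lambda)=0$ for some child $u$ of $v$.
\end{lemma}

\begin{proof}
Perform Gaussian elimination on $xI-A$ over $\bR(x)$, taking children before parents. When $u$ is reached, its diagonal entry is $f_u$ and its only remaining neighbour is its parent $v$, if it has one. Eliminating $u$ just subtracts $w(u,v)/f_u$ from the diagonal entry at $v$. This gives the product formula.

Differentiating \eqref{eq:pivot} gives $f_v'=1+\sum_u w(u,v)f_u'/f_u^2$. By induction and continuity, $f_v'\ge1$ at every real point that is not a pole of $f_v$, so real zeros are simple. The term $w(u,v)/f_u$ is finite at $\lambda$ unless $f_u(\lambda)=0$, in which case it has a simple pole with positive residue $w(u,v)/f_u'(\lambda)$. Such poles cannot cancel in \eqref{eq:pivot}.
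\end{proof}

In particular, \eqref{eq:pivot} shows that
\begin{equation}\label{eq:skip}
f_v(\lambda)=\lambda-a(v)\quad\text{if $f_u$ has a pole at $\lambda$ for every child $u$ of $v$.}
\end{equation}

Now let $T$ be a hedge and fix $\lambda\in\bR$. Let $Z_k$ and $P_k$ be the sets of vertices in $L_k$ whose pivots have, respectively, a zero and a pole at $\lambda$. By Lemma~\ref{lem:pivots}, $P_1=\emptyset$, the set $P_{k+1}$ consists of the parents of the vertices in $Z_k$, and
\begin{equation}\label{eq:count}
\mult(\lambda,A)=\sum_{k\ge1}d_k,\qquad\text{where}\quad d_k:=|Z_k|-|P_{k+1}|\ge0.
\end{equation}
We call level $k$ \emph{full at $\lambda$} if $Z_k=L_k$, and \emph{empty at $\lambda$} if $Z_k=\emptyset$. If level $k$ is full, then $d_k=\ell_k$ and $P_{k+1}=L_{k+1}$, so \eqref{eq:skip} applies to every $v\in L_{k+2}$.

\subsection{The full levels lemma}
The next lemma contains all the combinatorics of the proof.

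\begin{lemma}[Full Levels Lemma]\label{lem:full}
Let $T$ be a top-lush hedge, $A\in\cR(T)$, $\lambda\in\bR$, $j\ge1$ and $p\in\{2,3\}$. Suppose that all levels below $j$ are empty at $\lambda$. If $p=3$, suppose also that $j\ge2$ and that $a(v)\ne\lambda$ on all levels $k\ge3$. Then
\[\mult(\lambda,A)\le s_p(j),\]
and if equality holds, then levels $j,j+p,j+2p,\dots$ are full at $\lambda$.
\end{lemma}

\begin{proof}
Since $d_k=0$ for $k<j$, it suffices by \eqref{eq:count} to prove, for each $k\in\{j,j+p,\dots\}$, that
\[d_k+\dots+d_{k+p-1}\le\ell_k,\qquad\text{with equality only if }Z_k=L_k.\]
This is clear for $k>H$, where $L_k$ has at most one vertex. Let $k\le H$, and put
\[Y:=Z_{k+1}\cup\dots\cup Z_{k+p-1},\qquad F:=L_{k+1}\setminus P_{k+1}.\]

We define an injection $\varphi\colon Y\to F$. For $y\in Z_{k+1}$, let $\varphi(y)=y$. If $p=3$ and $y\in Z_{k+2}$, then $f_y(\lambda)=0\ne\lambda-a(y)$, so by \eqref{eq:skip} we may choose a child $\varphi(y)\in F$ of $y$. This child is not in $Z_{k+1}$, because $f_y$ has no pole at $\lambda$. Distinct vertices have distinct children, so $\varphi$ is injective.

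For $v\in L_{k+1}$, let $z(v)$ be the number of its children in $Z_k$, so that $v\in F$ exactly when $z(v)=0$. Then
\begin{align}
d_k+\dots+d_{k+p-1}&\le|Z_k|-|P_{k+1}|+|Y|\label{eq:one}\\
&\le|Z_k|-|P_{k+1}|+|F|=\sum_{v\in L_{k+1}}|z(v)-1|\label{eq:two}\\
&\le\sum_{v\in L_{k+1}}(c(v)-1)=\ell_k,\label{eq:three}
\end{align}
where the last inequality uses $0\le z(v)\le c(v)$ and $c(v)\ge2$.

Suppose that equality holds throughout. By \eqref{eq:three}, each $v\in L_{k+1}$ has either $z(v)=c(v)$, or $z(v)=0$ and $c(v)=2$. In the second case $v\in F$, so equality in \eqref{eq:two} gives $v=\varphi(y)$ for some $y\in Y$. Equality in \eqref{eq:one} says that no vertex of $Y$ has a parent, so $y$ is the root. Thus either $v$ is the root, or $p=3$ and $v$ is a child of the root with $H=k+1\ge3$. Both contradict $c(v)=2$, as $T$ is top-lush. Hence $z(v)=c(v)$ for all $v\in L_{k+1}$, that is, $Z_k=L_k$.
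\end{proof}

\section{The main theorem}\label{sec:main}

We can now determine a matrix with a critical multiplicity list one level at a time. For lush hedges, the following statement is \cite[Theorem~6.1]{FHL}.

\begin{theorem}\label{thm:main}
Let $T$ be a top-lush hedge of height $H$, for instance any lush hedge of height $H\ge2$. If $A\in\cR(T)$ has a critical multiplicity list, then there is $\Lambda\in\cB$ such that $A\in\PH(C_{H+1}^\Lambda,T)$ and
\[\sigma(A)=\bigcup_{k=1}^{H+1}\ell_k\,\sigma(C_k^\Lambda).\]
Moreover, all five inequalities in \eqref{eq:crit} are equalities.
\end{theorem}

\begin{proof}
Let $\Lambda=(\alpha_1,\alpha_2,\beta_2,\beta_3,\beta_4)$ satisfy \eqref{eq:crit} and \eqref{eq:small}. We apply Lemma~\ref{lem:full} once to each entry of $\Lambda$. Each time, \eqref{eq:crit} forces equality in the lemma, which also proves the last assertion of the theorem.

We will show that $a(v)=a_k$ and (for $k\ge2$) $b(v)=b_k$ whenever $v\in L_k$. Once this is known up to level $k$, all pivots on level $k$ are equal to the function $g_k$ defined by
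\[g_1:=x-a_1,\qquad g_k:=x-a_k-b_k/g_{k-1},\]
and \eqref{eq:pivot} becomes
\begin{equation}\label{eq:next}
f_v=x-a(v)-b(v)/g_k\qquad(v\in L_{k+1}).
\end{equation}

\smallskip\noindent\emph{Step 1: the diagonal.}
By Lemma~\ref{lem:full} with $p=2$ and $j=1$, every odd level is full at $\alpha_1$. In particular, each leaf has $a(v)=\alpha_1$ and pivot $g_1=x-\alpha_1$. So level $1$ is empty at $\alpha_2$, and the lemma with $p=j=2$ shows that every even level is full at $\alpha_2$. For $v\in L_k$ with $k\ge3$, levels $k-2$ and $k$ are both full at $\alpha_k$, so \eqref{eq:skip} gives $0=f_v(\alpha_k)=\alpha_k-a(v)$. Therefore
\[a(v)=\alpha_k=a_k\qquad(v\in L_k,\ k\ge3).\]
None of these entries is $\beta_2$, $\beta_3$ or $\beta_4$. Lemma~\ref{lem:full} with $p=3$ now gives, for $j=2,3,4$:
\begin{equation}\label{eq:beta}
\begin{gathered}
\text{if all levels below $j$ are empty at $\beta_j$,}\\
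\text{then levels $j,j+3,j+6,\dots$ are full at $\beta_j$.}
\end{gathered}
\end{equation}

\smallskip\noindent\emph{Step 2: levels $2$ and $3$.}
Level $1$ is empty at $\beta_2$, so \eqref{eq:beta} applies with $j=2$. For $v\in L_2$, the monic quadratic $(x-\alpha_1)f_v=(x-a(v))(x-\alpha_1)-b(v)$ therefore has roots $\alpha_2$ and $\beta_2$. Comparing coefficients gives $a(v)=a_2$, $b(v)=b_2$ and
\begin{equation}\label{eq:g2}
g_2=\frac{(x-\alpha_2)(x-\beta_2)}{x-\alpha_1}.
\end{equation}
Thus levels $1$ and $2$ are empty at $\beta_3$, and \eqref{eq:beta} applies with $j=3$. For $v\in L_3$, setting $x=\beta_3$ in \eqref{eq:next} gives $b(v)=(\beta_3-\alpha_1)g_2(\beta_3)=b_3$. Hence
\begin{equation}\label{eq:g3}
g_3=(x-\alpha_1)\Bigl(1-\frac{b_3}{(x-\alpha_2)(x-\beta_2)}\Bigr)
=\frac{(x-\alpha_1)(x-\beta_3)(x-\gamma)}{(x-\alpha_2)(x-\beta_2)}.
\end{equation}
Since $\beta_3\notin\{\alpha_2,\beta_2\}$, we have $\gamma\notin\{\alpha_2,\beta_2\}$. So level $3$ is full at $\gamma$, and $\mult(\gamma,A)\ge\ell_3$ by \eqref{eq:count}. Now \eqref{eq:small} shows that $\beta_4\ne\gamma$. Levels $1$, $2$ and $3$ are therefore empty at $\beta_4$, and \eqref{eq:beta} applies with $j=4$. Altogether, every level $k\ge2$ is full at $\beta_k$.

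\smallskip\noindent\emph{Step 3: the remaining levels.}
Let $4\le k\le H+1$, and suppose that the claim holds below level $k$. Then
\begin{equation}\label{eq:bk}
(\beta_k-\alpha_k)\,g_{k-1}(\beta_k)=b_k\ne0.
\end{equation}
For $k=4$ this is read off from \eqref{eq:g3}. For $k\ge5$, level $k-3$ is full at $\beta_k$, so \eqref{eq:skip} gives $g_{k-1}(\beta_k)=\beta_k-\alpha_{k-1}$, and \eqref{eq:bk} follows. For $v\in L_k$ we know that $a(v)=\alpha_k$ and $f_v(\beta_k)=0$, so \eqref{eq:next} and \eqref{eq:bk} give $b(v)=b_k$. This proves the claim.

\smallskip\noindent\emph{Step 4: the parameters and the spectrum.}
For $2\le k\le H+1$, the number $b_k=b(v)$ is a sum of positive weights. If $H\ge3$, this gives $\Lambda\in\cB$. If $H=2$, then $b_2,b_3>0$ and $C_3^\Lambda$ does not involve $\beta_4$. In that case we replace $\beta_4$ by a number larger than every eigenvalue of $A$, which makes $b_4>0$. In both cases $\Lambda\in\cB$ and $A\in\PH(C_{H+1}^\Lambda,T)$.

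The graph of $C_k^\Lambda$ is a path. Rooted at its first vertex, it has pivots $g_1,\dots,g_k$. Using Lemma~\ref{lem:pivots} for both $A$ and $C_k^\Lambda$, together with $|L_i|=\sum_{k\ge i}\ell_k$, we obtain
\[\det(xI-A)=\prod_{i=1}^{H+1}g_i^{|L_i|}=\prod_{k=1}^{H+1}(g_1\cdots g_k)^{\ell_k}=\prod_{k=1}^{H+1}\det(xI-C_k^\Lambda)^{\ell_k}.\qedhere\]
\end{proof}

\section{Consequences for top-lush hedges}\label{sec:cons}

Two companion results of \cite{FHL} follow from the same calculations and extend to the larger family. Both use the fact that, in a top-lush hedge,
\begin{equation}\label{eq:gap}
s_2(4)<\ell_3.
\end{equation}
For $H=2$ this reads $0<1$. For $H=3$ we have $s_2(4)=1$ and $\ell_3\ge2$. For $H\ge4$ we have $s_2(4)\le|L_4|-\ell_5<|L_4|\le\ell_3$.

The first result, which is \cite[Theorem~4.8]{FHL} in the lush case, shows that Theorem~\ref{thm:main} characterizes the matrices with a critical multiplicity list.

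\begin{proposition}
If $T$ is a top-lush hedge of height $H$ and $\Lambda\in\cB$, then every $A\in\PH(C_{H+1}^\Lambda,T)$ has a critical multiplicity list.
\end{proposition}

\begin{proof}
The pivots on level $k$ are equal to $g_k$, and the identities \eqref{eq:g2} and \eqref{eq:g3} hold. We claim that level $k$ is full at $\alpha_k$ and, for $k\ge2$, at $\beta_k$. This is visible for $k\le3$. For $4\le k\le H+1$, assume it for all lower levels. Then \eqref{eq:skip} gives $g_k(\alpha_k)=0$, and \eqref{eq:bk} holds as in Step~3, so $g_k(\beta_k)=0$. The claim and \eqref{eq:count} imply \eqref{eq:crit}.

Since $b_4\ne0$, we have $\beta_4\ne\gamma$, so the first three levels are empty at $\beta_4$. Lemma~\ref{lem:full} with $p=2$ and $j=4$, together with \eqref{eq:gap}, gives \eqref{eq:small}.
\end{proof}

The second is the linear constraint of \cite[Corollary~6.4]{FHL}.

\begin{corollary}
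Let $T$ be a top-lush hedge and $A\in\cR(T)$. Suppose that four distinct numbers $\alpha_1,\alpha_2,\beta_2,\beta_3$ satisfy their inequalities in \eqref{eq:crit}. Then exactly one other eigenvalue of $A$ has multiplicity at least $\ell_3$, namely $\gamma=\alpha_2+\beta_2-\beta_3$.
\end{corollary}

\begin{proof}
The proof of Theorem~\ref{thm:main} reaches \eqref{eq:g3} and the bound $\mult(\gamma,A)\ge\ell_3$ without using $\beta_4$. As $b_2,b_3>0$, the argument in Observation~\ref{obs:B} shows that $\gamma$ differs from the four given numbers. At any $\lambda$ other than these five, the first three levels are empty, so $\mult(\lambda,A)\le s_2(4)<\ell_3$.
\end{proof}

Finally, some extra branching at the top of the hedge is necessary.

\begin{example}
Let $T$ be the perfect binary tree of height $2$, for which $(\ell_1,\ell_2,\ell_3)=(2,1,1)$. Form $A$ from its adjacency matrix by changing the diagonal entry at one vertex of level $2$ to $1$. The two pivots on that level are $x-2/x$ and $x-1-2/x$. They have no common zero, so $d_2=0$ for every $\lambda$. By \eqref{eq:count}, the eigenvalue $0$ has multiplicity $3$ and the other four eigenvalues are simple. Thus \eqref{eq:crit} and \eqref{eq:small} can be satisfied. However, $a(v)$ is not constant on level $2$, so $A$ does not arise from the path-to-hedge construction.
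\end{example}

\end{document}
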